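\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dr}{\partial}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\hess}{\mathrm{Hess}}
\newcommand{\pg}{\paragraph}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{thn}[1]{\par\medskip\noindent{\bf Theorem #1.}\itshape}{\par\medskip}

\begin{document}

\title{The signature and the image of the quadratic invariant of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlenker attached a vector-valued quadratic form $b$ to the isometric first-order deformations of a spherical, hyperbolic or de Sitter polygon. He proved that, for a convex polygon, its values lie in the cone over the dual polygon. We remove the convexity hypothesis and make the conclusion exact. We compute the signature of every component of $b$ for every polygon not contained in a geodesic. For at least six vertices we deduce the closure of the image of $b$, with no genericity assumption. For convex polygons the optimal cone is dual to the innermost oval of the Wachspress adjoint curve, and Schlenker's positivity property characterizes convexity.

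There are two applications. The area is not always concave on the space of convex polygons with given edge lengths, which answers a question of Schlenker. The number of independent infinitesimal flexes of a star-shaped polyhedral surface, closed or Fuchsian, is at most the number of its polar faces of non-positive area, and this bound is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

\pg{Polygons and their quadratic invariant.}
A polygon $p$ in the sphere $S^2$, the hyperbolic plane $H^2$ or the de Sitter plane $S^2_1$ is given by its vertices $v_1,\dots,v_n=v_0$, which are vectors in $\R^3$ or in the Minkowski space $\R^3_1$. We assume only that consecutive vertices are linearly independent and that the vertices span the whole space. Self-intersections, flat angles and repeated vertices are allowed. Writing $[x,y,z]$ for the determinant, we call $p$ {\it convex} if $[v_i,v_j,v_l]>0$ whenever $i<j<l$.

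Schlenker \cite{Sch} showed that the variations $a_i$ of the angles identify the isometric first-order deformations of $p$, modulo the trivial ones, with the $(n-3)$-dimensional space
$$K=\Big\{a\in\R^n ~\Big|~ \sum_i a_iv_i=0\Big\}~.$$
If $\dot v_i$ is the velocity of $v_i$, the vector $b(a)=\sum_i a_i\dot v_i$ depends only on $a$. Its components are the quadratic forms on $K$
$$Q_w(a)=\langle b(a),w\rangle~,\qquad w\in\R^3~.$$
The central result of \cite{Sch} (Theorems B$_S$, B$_H$ and B$_{dS}$ there) is that, {\it if $p$ is convex, then $Q_w$ is positive definite when $w$ is a vertex of $p$}. Equivalently, $b(a)$ is in the open cone over the dual polygon $p^*$ for all $a\neq0$. This is an infinitesimal relative of a theorem of Volkov \cite{Vol}. Our aim is to find what replaces this statement for an arbitrary polygon, and which values $b$ really takes.

\pg{The signature.}
Fix $w\neq0$, and orient the plane $\R^3/\R w$ by $[w,\cdot,\cdot]$. Discard the vertices parallel to $w$. The others define a cyclic sequence of lines in this plane. Let $\theta_i\in[0,\pi)$ be the angle of the positive rotation taking each of those lines to the next one, and set
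$$k(w)=\frac1\pi\sum_i\theta_i~,\qquad r(w)=\#\{i~|~\theta_i\neq0\}~.$$
These integers do not depend on the Euclidean structure used to measure the angles. We have $r(w)=n$ exactly when all the numbers $D_i(w)=[w,v_i,v_{i+1}]$ are non-zero, that is, when $w$ is on none of the lines supporting the edges.

In that case let $v_i^*=v_i\times v_{i+1}$, with the Euclidean vector product. The points $\xi_i=v_i^*/D_i(w)$ lie in the affine plane $\xi\cdot w=1$, and form the {\it polar polygon} of $p$ with respect to $w$. Define $\Omega(w)$ by
\begin{equation}\label{eq:Omega}
\Omega(w)\,w=\sum_i\xi_{i-1}\times\xi_i=\sum_i\mu_iv_i~,\qquad
\mu_i=\frac{[v_{i-1},v_i,v_{i+1}]}{D_{i-1}(w)D_i(w)}~.
\end{equation}
Then $\Omega(w)|w|$ is twice the signed area of the polar polygon. The $\mu_i$ are the Wachspress weights of $w$.

\begin{thn}{A}
Let $p$ be a polygon, let $w\neq0$, and write $k=k(w)$, $r=r(w)$. The numbers of positive, negative and zero eigenvalues of $Q_w$ are:
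$$\begin{array}{ll}
(n-k-1,~k-2,~0) & \mbox{if } r=n \mbox{ and } \Omega(w)>0~,\\
(n-k-2,~k-2,~1) & \mbox{if } r=n \mbox{ and } \Omega(w)=0~,\\
(n-k-2,~k-1,~0) & \mbox{if } r=n \mbox{ and } \Omega(w)<0~,\\
(r-k-1,~k-1,~n-r-1) & \mbox{if } r<n~.
\end{array}$$
\end{thn}

In particular we obtain every case in which positivity holds. Let $\Gamma$ be the open convex cone of the vectors $w$ for which $Q_w$ is positive definite.

\begin{cor}\label{cr:positive}
A vector $w\neq 0$ is in $\Gamma$ if and only if either $k(w)=1$ and $r(w)\geq n-1$, or $k(w)=2$, $r(w)=n$ and $\Omega(w)>0$.
\end{cor}

In the first case the lines joining $w$ to the vertices are cyclically ordered. In the second case, after replacing some vertices by their opposites, $p$ is star-shaped with respect to $w$ and its polar polygon has positive area.

The proof starts from the signature of the area form on plane polygons with given edge directions, which goes back to Bavard and Ghys \cite{BG} and is a Maslov index \cite{Tho}. For convex and slightly non-convex polygons, the role of the polar area was seen by Izmestiev \cite{Izm}. In the convex case, the orthogonality property of the Wachspress weights that we use also appears in \cite[Section 13 and Appendix D]{Pre}. When $p$ is inscribed in a circle of center $w$ in $S^2$, Theorem A computes the Morse index of the area, which was found by Gordon, Panina and Teplitskaya \cite{GPT}.

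\pg{The optimal positivity property.}
Let $\Gamma^*$ be the set of $y$ such that $\langle y,w\rangle\geq0$ for all $w\in\Gamma$. The function $\adj_p=\Omega\,D_1\cdots D_n$ is a homogeneous polynomial of degree $n-3$, the {\it Wachspress adjoint} of $p$.

\begin{thn}{B}
Let $p$ be a polygon with $n\geq4$ vertices.
\begin{enumerate}
\item If $\Gamma\neq\emptyset$ and $n\geq6$, then $b(K)=\Gamma^*$.
\item The cone $\Gamma$ contains all the vertices of $p$ if and only if $p$ is convex.
\item If $p$ is convex, $\Gamma$ is the connected component of $\{\adj_p\neq0\}$ containing the vertices. Its boundary contains the $n$ vectors $c_i=v^*_{i-1}\times v^*_{i+1}$. Moreover $b(K)=\Gamma^*$ if $n=4$, and $b(K)=\dr\Gamma^*$ if $n=5$.
\end{enumerate}
\end{thn}

So the cone over $p^*$ is never optimal. For a convex spherical polygon with $n\geq5$, the directions of the values of $b$ lie in the smaller polygon cut out of $p^*$ by its $n$ short diagonals, and they reach each of those diagonals.

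The adjoint curve of a convex polygon is known to be hyperbolic \cite[Theorem 3.7]{Koh} and to have a definite determinantal representation \cite[Theorem 5.1]{BKP}. The point of (3) is that this curve governs the isometric deformations. Given $\Gamma$, statement (1) is an instance of Brickman's convexity theorem \cite{Bri}.

\pg{The image of $b$ for arbitrary polygons.}
When $\Gamma$ is empty, $b$ can still omit an open set, for a reason which no linear inequality detects. Let $\nu(w)$ be the number of negative eigenvalues of $Q_w$, as given by Theorem A.

\begin{thn}{C}
Let $p$ be a polygon with $n\geq6$ vertices, let $y\neq0$, and let $\Pi$ be the affine plane $\{w~|~\langle y,w\rangle=-1\}$. Then $y$ is outside the closure of $b(K)$ if and only if
\begin{itemize}
\item[(i)] $\nu(w)=0$ for some $w\in\Pi$, or
\item[(ii)] the open set $\{w\in\Pi~|~\nu(w)\geq2\}$ has a bounded connected component.
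\end{itemize}
If $b$ vanishes only at $0$, then $b(K)$ is closed, and either it is convex or its complement is convex. For each $n\geq6$ there are spherical $n$-gons for which (i) holds for no $y$, while $b(K)$ is the complement of a non-empty open convex cone.
\end{thn}

Together, Theorems A and C describe the closure of $b(K)$ in terms of the rotation number $k$, the count $r$ and the sign of the polar area. When $b$ has a non-trivial zero, we do not decide which points of this closure are attained.

The criterion holds for any three quadratic forms in at least three variables. The closest earlier work is by Blekherman and Dunbar \cite{BD}. Using the spectral sequence of Agrachev and Lerario \cite{AL}, they give a cohomological criterion for forms with no common zero, and they point out the role of innermost ovals of index $2$. Our proof is elementary and allows common zeros.

\pg{The concavity of the area.}
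The space of convex polygons with given edge lengths in $S^2$ or $H^2$ is embedded in $\R^n$ by the angles, and so carries a Riemannian metric. Set $\epsilon=1$ in $S^2$ and $\epsilon=-1$ in $H^2$, and let $u(p)$ be the vector minimizing $\sum_i(\langle u,v_i\rangle-\epsilon)^2$. Schlenker \cite[Section 4]{Sch} proved that the area $A$ is strictly concave at $p$ when $u(p)$ points to the interior of $p$, and raised the question whether concavity holds at all convex polygons. It does not.

\begin{thn}{D}
The Hessian of $A$ at a convex polygon $p$ is negative definite if and only if $u(p)\in\Gamma$. For each $n\geq4$, both in $S^2$ and in $H^2$, there are convex $n$-gons at which it has a positive eigenvalue.
\end{thn}

\pg{Star-shaped polyhedral surfaces.}
In \cite{Sch} the positivity of $b$ yields Dehn's theorem on the infinitesimal rigidity of convex polyhedra, and its analog for convex Fuchsian surfaces in $\R^3_1$. Theorem A applies to all the surfaces which are star-shaped with respect to $0$ (see Section 7 for the definitions). Write the planes of the faces around a vertex as $\{x~|~\xi_i\cdot x=1\}$. The $\xi_i$ form a plane polygon, the {\it polar face} of this vertex.

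\begin{thn}{E}
Consider a star-shaped polyhedral surface, either closed in $\R^3$ or Fuchsian in $\R^3_1$. Let $N$ be the number of its vertices, modulo the group in the second case, whose polar face has non-positive signed area. Then the space of its isometric first-order deformations, modulo the trivial ones, has dimension at most $N$. Equality occurs for each $N\geq0$.
\end{thn}

Convex surfaces have $N=0$. For closed surfaces, the case $N=0$ is close to the argument of \cite{Izm}.

\pg{Notations.}
We set $m=n-3=\dim K$. Signatures are written as in Theorem A. A quadratic map and its polar form are denoted by the same letter.

\section{Deformations of polygons}

\pg{A formula for $b$.}
In this paragraph $\times$ is the vector product of the ambient space, Euclidean or Minkowski, defined by $\langle x\times y,z\rangle=[x,y,z]$. As in \cite[Section 2]{Sch}, an isometric first-order deformation moves the edge $v_iv_{i+1}$ by a unique Killing field $x\mapsto y_i\times x$. Two consecutive fields agree at their common vertex, so that
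\begin{equation}\label{eq:y}
y_i-y_{i-1}=-a_iv_i
\end{equation}
for some $a_i\in\R$. In $S^2$ and $H^2$, $a_i$ is the variation of the angle at $v_i$, measured on the left of $p$. In $S^2_1$ we take (\ref{eq:y}) as the definition of $a_i$. (The complex angles of \cite{Sch} change $b$ by a constant imaginary factor.) Since $\dot v_j=y_j\times v_j$ and $\sum_j a_jv_j=0$, we find
\begin{equation}\label{eq:b}
b(a)=-\sum_{i<j}a_ia_j\,v_i\times v_j~,\qquad
Q_w(a)=-\sum_{i<j}a_ia_j\,[w,v_i,v_j]~.
\end{equation}

\pg{Independence of the geometry.}
The formula for $Q_w$ does not involve the scalar product, and passing from $\R^3$ to $\R^3_1$ only composes $b$ with a reflection. Rescaling a vertex amounts to rescaling the corresponding $a_i$. In Sections 3 to 5 we therefore work in the Euclidean space, with vertices of arbitrary length.

Theorem A also covers polygons $(x_i)$ in the Euclidean plane. Take $v_i=(x_i,1)$. Up to a trivial deformation, $\dot x_j=-\sum_{i<j}a_iJ(x_j-x_i)$, where $J$ is the rotation by $\pi/2$. The component of $\sum_j a_j\dot x_j$ along $u\in\R^2$ is then $Q_{(u,0)}(a)$.

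\section{A signature formula}

\pg{Plane polygons with given edge directions.}
Let $E$ be a plane with an area form $\omega$, and let $z_1,\dots,z_n\in E$. Set
$$L=\Big\{a\in\R^n~\Big|~\sum_i a_iz_i=0\Big\}~,\qquad q(a)=-\sum_{i<j}a_ia_j\,\omega(z_i,z_j)~.$$
Each $a\in L$ defines, up to translation, a closed polygon $(x_j)$ with $x_j-x_{j-1}=a_jz_j$, and $q(a)$ is $-2$ times its signed area. The polar form of $q$ on $L$ is
\begin{equation}\label{eq:polar}
q(a,a')=-\sum_j a'_j\,\omega(x_j,z_j)=-\sum_j a'_j\,\omega(x_{j-1},z_j)~.
\end{equation}
Indeed, this expression is invariant under translations and equals $q(a)$ when $a'=a$. It is symmetric because $\omega(\sum a_iz_i,\sum a'_jz_j)=0$.

The next lemma is essentially known \cite{BG,Tho}. We include a proof.

\begin{lemma}\label{lm:plane}
Suppose that cyclically consecutive $z_i$ are linearly independent. Let $k\pi$ be the sum of the angles, taken in $(0,\pi)$, from each line $\R z_i$ to the next one. Then $q$ has signature $(n-k-1,k-1,0)$ on $L$.
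\end{lemma}

\begin{proof}
Let $a$ be in the kernel of $q$. By (\ref{eq:polar}) there is $c\in E$ such that $\omega(x_j,z_j)=\omega(c,z_j)$ for all $j$. Then $x_j-c$ is parallel to both $z_j$ and $z_{j+1}$. So $x_j=c$ for all $j$, and $a=0$. The signature is therefore locally constant as a function of the $z_i$. So is $k$, and we may suppose that the lines $\R z_i$ are distinct. It remains to show that $q$ has $k-1$ negative eigenvalues.

For $n=2$ we have $L=0$ and $k=1$. For $n=3$, write $\omega_{ij}=\omega(z_i,z_j)$. Then $L$ is spanned by $a=(\omega_{23},\omega_{31},\omega_{12})$, and
\begin{equation}\label{eq:three}
q(a)=\omega_{12}\,\omega_{23}\,\omega_{13}~.
\end{equation}
Choose the signs of the $z_i$ so that $\omega_{12},\omega_{23}>0$. Then $k=1$ if $\omega_{13}>0$, and $k=2$ otherwise, as required.

For $n\geq4$, $L$ is the direct sum of its subspaces $L'$ and $L''$ of vectors supported on $\{1,\dots,n-1\}$ and on $\{1,n-1,n\}$. For $a\in L'$ we can take $x_0=x_{n-1}=x_n=0$, so (\ref{eq:polar}) shows that the sum is orthogonal. The angles from $\R z_1$ to $\R z_{n-1}$ and back add up to $\pi$. Hence the rotation numbers $k',k''$ of the two subsequences satisfy $k-1=(k'-1)+(k''-1)$, and the result follows by induction.
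\end{proof}

\pg{Proof of Theorem A.}
Take $E=\R^3/\R w$ and $\omega=[w,\cdot,\cdot]$, and let $z_i$ be the class of $v_i$. Define a linear form $\lambda$ on $L$ by $\sum_i a_iv_i=\lambda(a)w$. It is non-zero because the $v_i$ span $\R^3$. Its kernel is $K$, and by (\ref{eq:b}) $Q_w$ is the restriction of $q$ to $K$.

Suppose first that $r=n$. Choose a linear form $f$ on $\R^3$ with $f(w)=1$, and set
$$x_i=\frac{f(v_{i+1})z_i-f(v_i)z_{i+1}}{D_i}~.$$
Then $\omega(x_i,z_i)=\omega(x_{i-1},z_i)=f(v_i)$, so $x_i-x_{i-1}=t_iz_i$ for some $t_i\in\R$. Applying $\omega(z_{i-1},\cdot)$, we get
$$t_iD_{i-1}D_i=f(v_{i-1})[w,v_i,v_{i+1}]+f(v_i)[w,v_{i+1},v_{i-1}]+f(v_{i+1})[w,v_{i-1},v_i]~.$$
By Cramer's rule the right-hand side is $[v_{i-1},v_i,v_{i+1}]$. So $t_i=\mu_i$, and $\mu=(\mu_1,\dots,\mu_n)$ is in $L$. By (\ref{eq:polar}) and (\ref{eq:Omega}),
$$q(\mu,a)=-\sum_j a_jf(v_j)=-\lambda(a)\quad(a\in L)~,\qquad q(\mu)=-\Omega(w)~.$$
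Thus $\mu\neq0$, and $K$ is the orthogonal of $\mu$ for a form of signature $(n-k-1,k-1,0)$. Passing to $K$ removes a negative direction if $\Omega(w)>0$, and a positive one if $\Omega(w)<0$. If $\Omega(w)=0$ it removes one of each and creates the kernel $\R\mu$. This gives the first three lines.

Suppose now that $r<n$. Discard the $z_i$ which vanish, and group the others into $r$ maximal cyclic blocks of consecutive parallel vectors. Pick one vector in each block, and let $(\bar L,\bar q)$ be the quadratic space associated to those $r$ vectors. Adding the $a_iz_i$ in each block defines a surjective linear map $L\to\bar L$. It does not change the signed area, so $q$ is the pull-back of $\bar q$. Its kernel $R$ has dimension $n-r$.

The form $\lambda$ does not vanish on $R$. Indeed, if $z_i=0$ for some $i$, the $i$-th basis vector of $\R^n$ is in $R$ and not in $K$. Otherwise there is a non-trivial relation $a_iz_i+a_{i+1}z_{i+1}=0$. It is an element of $R$, and it is not in $K$ because $v_i$ and $v_{i+1}$ are independent. So $K\to\bar L$ is onto, with a kernel of dimension $n-r-1$. The last line follows from Lemma \ref{lm:plane} applied to $\bar L$. \qed

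\medskip
Corollary \ref{cr:positive} follows, once we note that $r=n$ and $k=1$ force $\Omega(w)<0$, since $q$ is then positive definite.

\section{The optimal positivity result}

\pg{A convexity lemma.}
The following statement contains the case of Brickman's theorem that we need. It will be used again in Section 5.

\begin{lemma}\label{lm:dichotomy}
Let $b:K\to\R^3$ be any quadratic map which vanishes only at $0$, with $\dim K\geq3$. Then $b(K)$ is closed. If it contains no line through $0$, it is convex. Otherwise its complement is convex.
\end{lemma}

\begin{proof}
The set $b(K)$ is the cone over the compact set $I=\{b(a)/|b(a)|~:~a\neq0\}\subset S^2$. The intersection of $I$ with the great circle $w^\perp$ is the image of the quadric $\{Q_w=0\}$ in the projective space of $K$. A quadric in a real projective space of dimension at least $2$ is connected or empty. So $I$ meets each great circle in a connected (possibly empty) set, and so does $S^2\setminus I$.

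The sets $I$ and $S^2\setminus I$ cannot both contain a pair of antipodal points, because the two pairs would alternate on a great circle. If one of the two sets contains no such pair, then any two of its points are joined within it by an arc of a great circle, which has to be the short one. So this set is convex.
\end{proof}

\pg{Proof of Theorem B, (1) and (2).}
Suppose that $\Gamma\neq\emptyset$ and $n\geq6$. Then $b(K\setminus\{0\})$ lies in an open half-space, so $b(K)$ is a closed convex cone by Lemma \ref{lm:dichotomy}. Its dual is $\{w~|~Q_w\geq0\}=\overline\Gamma$. This proves (1).

By Corollary \ref{cr:positive}, $v_i\in\Gamma$ if and only if the $n-1$ other vertices define distinct and cyclically ordered lines in $\R^3/\R v_i$. This holds if $p$ is convex. Conversely, suppose that it holds for all $i$. Take four indices in increasing order, and the four determinants of their increasing triples. Apply the case $n=3$ of Lemma \ref{lm:plane} to three of those vertices, seen from the fourth. By (\ref{eq:three}), the product of the three determinants involving the fourth vertex is positive. So any three of the four determinants have a positive product, and all four are positive. This proves (2).

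\pg{Proof of Theorem B, (3).}
Let $p$ be convex. Then $(v_i^*)$ is a convex polygon too, so at most two of the $D_i$ vanish at any $w\neq0$. If $w$ is not parallel to a vertex, $n-r(w)$ is the number of vanishing $D_i(w)$. If it is, $r(w)=n-1$. By Theorem A, the kernel of $Q_w$ therefore has dimension at most $1$ for all $w\neq0$. Moreover $\det Q_w$ has only finitely many zeros on the projective lines $D_i=0$.

By (\ref{eq:Omega}) the three coordinates of $\adj_p(w)\,w$ are polynomials of degree $n-2$, so $\adj_p$ is indeed a polynomial of degree $m$. Let $e=\sum_i v_i$. Then $e\in\Gamma$, $D_i(e)>0$, and $\adj_p(e)\neq0$ by Theorem A. On a projective line through $e$ the forms $Q_w$ can be diagonalized simultaneously. So $\det Q_w$ has $m$ real zeros on this line, and they are distinct by the bound on the kernels. For all but finitely many such lines, none of those zeros satisfies an equation $D_i=0$, and Theorem A shows that they are zeros of $\adj_p$. Hence
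$$\frac{\det Q_w}{\det Q_e}=\frac{\adj_p(w)}{\adj_p(e)}$$
on those lines, and so everywhere. The cone $\Gamma$ is convex, and it is open and closed in $\{\det Q_w\neq0\}$. It is therefore the component of $\{\adj_p\neq0\}$ containing the vertices.

Next, $D_j(c_i)=[v^*_{i-1},v^*_{i+1},v^*_j]$ is zero for $j=i\pm1$, negative for $j=i$, and positive otherwise. Also $D_j(v_i)$ is zero for $j=i-1,i$ and positive otherwise. So only $D_{i-1}$ vanishes on the open segment from $v_i$ to $c_i$. On this segment $r=n-1$, so $Q_w$ is non-degenerate, and it is positive definite by continuity. At $c_i$ we have $r=n-2$, so $Q_{c_i}$ is degenerate. Thus $c_i\in\dr\Gamma$.

If $n=4$, $b(K)$ is a ray and $\Gamma$ is the dual open half-space. If $n=5$, the bound on the kernels shows that $w\mapsto Q_w$ is an isomorphism onto the space of binary quadratic forms. It identifies $\Gamma^*$ with the cone of positive semi-definite symmetric tensors, and $b(a)$ with $a\otimes a$. So $b(K)=\dr\Gamma^*$. \qed

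\section{The image of the quadratic invariant}

Until the last paragraph of this section, $b$ is any quadratic map from a Euclidean space $K$ of dimension $m\geq3$ to $\R^3$. We keep the notations $Q_w$ and $\nu$, and we fix $y$ and $\Pi$ as in Theorem C. The number $\nu$ is lower semi-continuous in $(b,w)$. Boundaries of subsets of $\Pi$ are taken in $\Pi$.

\pg{Generic quadratic maps.}
Call $b$ {\it generic} if $\det Q_w=0$ defines a smooth complex projective curve of degree $m$. Generic maps are dense by Bertini's theorem, because the symmetric matrices of corank at least $2$ have codimension $3$. For a generic map the curve contains no line, and $\dim\ker Q_w\leq1$ for all $w\neq0$. If $a$ spans $\ker Q_w$, the differential of the determinant at $w$ is a non-zero multiple of $u\mapsto Q_u(a)$.

We prove a form of each implication of Theorem C for generic maps, and then pass to the limit.

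\begin{lemma}\label{lm:moebius}
Let $b$ be generic, and let $W$ be a bounded component of $\{\nu\geq2\}\cap\Pi$. There is no continuous map $x:\dr W\to K$ such that $Q_w(x(w))<0$ for all $w\in\dr W$.
\end{lemma}

\begin{proof}
Choose $e\in W$ with $\det Q_e\neq0$. For $\theta\in\R$, let $w(\theta)$ be the first point outside $W$ on the ray of $\Pi$ issued from $e$ with angle $\theta$. At this point $\nu\leq1$, while $\nu\geq2$ just before it. Since the kernel has dimension at most $1$, $Q_{w(\theta)}$ has signature $(m-2,1,1)$, and $\nu=2$ just before $w(\theta)$.

Let $w_1=w(\theta)$ and $w_2=w(\theta+\pi)$. We count the zeros of the determinant on the projective line through them. On the segment from $w_1$ to $-w_2$ we have $\nu=1+\delta_1$ just after $w_1$, and $\nu=m-1-\delta_2$ just before $-w_2$, where $\delta_j\in\{0,1\}$. So the interior of this segment contains at least $m-2-\delta_1-\delta_2$ zeros. If $\delta_j=1$ the determinant does not change sign at $w_j$. So in all cases $w_j$ has multiplicity at least $1+\delta_j$. This accounts for all $m$ zeros. They are therefore all real, and none lies strictly between $w_1$ and $w_2$. It follows that $\nu(e)=2$, and that $w(\theta)$, being the first zero on its ray, depends continuously on $\theta$.

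The zeros are also simple. Otherwise, in polar coordinates centered at $e$, the smooth curve would have a local equation $\theta-\theta_0=c(\rho-\rho_0)^s+\cdots$ with $s\geq2$ and $c\neq0$ (use $1/\rho$ for a zero at infinity). Some nearby line through $e$ would then meet it at non-real points.

Let $a(\theta)$ be a continuous unit generator of $\ker Q_{w(\theta)}$, and set $a_1=a(\theta)$, $a_2=a(\theta+\pi)$. Since $w_1$ and $w_2$ are simple zeros and $\nu=2$ between them,
\begin{equation}\label{eq:neg}
Q_{w_2}(a_1)<0~,\qquad Q_{w_1}(a_2)<0~.
\end{equation}
The vectors $a_1,a_2$ are orthogonal for $Q_{w_1}$ and for $Q_{w_2}$, so they span a plane on which $Q_e$ is negative definite. Fix one such plane, and let $P$ be the $Q_e$-orthogonal projection onto it. As $\nu(e)=2$, $P$ is injective on every negative definite plane. So $\det(Pa(\theta),Pa(\theta+\pi))$ never vanishes. Comparing its signs at $\theta$ and at $\theta+\pi$ gives
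$$a(\theta+2\pi)=-a(\theta)~.$$

Suppose that $x$ exists. By (\ref{eq:neg}), both $x(w(\theta))$ and $a(\theta+\pi)$ are negative for $Q_{w(\theta)}$, which has only one negative eigenvalue. So $Q_{w(\theta)}\big(x(w(\theta)),a(\theta+\pi)\big)$ never vanishes. But this continuous function changes sign when $\theta$ increases by $2\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:hole}
Let $U\neq\R^3$ be a closed convex cone with $y$ in its interior, and let $\Pi_U$ be the compact set of the $w\in\Pi$ such that $\langle w,\cdot\rangle\leq0$ on $U$. Let $b$ be generic, with $b^{-1}(U)=\{0\}$. Then either $\nu$ vanishes at a point of $\Pi_U$, or there is a compact convex set $G\subset\Pi_U$ such that $\nu\leq1$ on $\dr G$ and $\nu\geq2$ at some point of $G$.
\end{lemma}

\begin{proof}
If $b(K)$ is convex, separating it from the interior of $U$ gives $w\in\Pi_U$ with $Q_w\geq0$. By Lemma \ref{lm:dichotomy} we may thus suppose that $H=\R^3\setminus b(K)$ is an open convex cone. It contains $U\setminus\{0\}$.

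Let $z\in\dr H\setminus\{0\}$, and write $z=b(a)$. The subspace $b(a,K)$ does not meet $H$. Indeed, if $b(a,x)\in H$, then
$$b(a+tx)=z+t\big(2b(a,x)+tb(x)\big)$$
is in $H$ for small $t>0$, which is absurd. So there is a unit vector $w$ orthogonal to $b(a,K)$ with $\langle w,\cdot\rangle<0$ on $H$. In particular $a\in\ker Q_w$ and $\langle w,z\rangle=0$. Since the curve $\det Q_w=0$ contains no line, $b(a,K)$ is a plane, and $w$ is determined by $a$.

We claim that $a$ is determined by $z$ up to sign. Suppose that $b(a')=z$, with $a'$ independent of $a$. The corresponding $w'$ is independent of $w$, since the kernels are lines. The vector $b(a,a')$ is orthogonal to $w$ and $w'$, so it is parallel to $z$. Thus $b$ maps the plane spanned by $a$ and $a'$ to $\R z$. As $b$ has no non-trivial zero, it maps the non-zero vectors of this plane to positive multiples of $z$. Each line of this plane is then the kernel of some $Q_u$ with $u\in z^\perp$. So the curve has infinitely many points on the line $z^\perp$, a contradiction.

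Therefore $w=w(z)$ depends only on $z$. It is continuous in $z$, by uniqueness and because $b$ is proper. A convex function with a continuous choice of subgradients is differentiable. So $w(z)^\perp$ is the only support plane of $H$ at $z$.

If $b(a,x)=0$, then $b(a+tx)=z+t^2b(x)$ is outside $H$ for all $t$. By the uniqueness of the support plane, this forces $Q_w(x)\geq0$. Those $x$ form a subspace of codimension $2$ which does not contain $a$. Adding $\R a$, we obtain a hyperplane on which $Q_w\geq0$. So $\nu(w(z))\leq1$.

Let $G$ be the set of $w\in\Pi$ such that $\langle w,\cdot\rangle\leq0$ on $H$. It is a non-empty compact convex subset of $\Pi_U$. Each $w\in\dr G$ defines a support plane of $H$ at some $z=b(a)\neq0$. So $w$ is a positive multiple of $w(z)$, and $\nu(w)\leq1$. If $\nu(w)=0$ we are done, so suppose that $\nu(w)=1$. Then $H$ is not a half-space. It is not a wedge either, since its support planes are unique. So $\overline H$ contains no line, and there is $e\in G$ with $Q_e(a)=\langle e,z\rangle<0$. Choose $x$ with $Q_w(x)<0$. For small $t>0$, the form $(1-t)Q_w+tQ_e$ is negative definite on the plane spanned by $a$ and $x$. So $\nu\geq2$ at a point of $G$.
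\end{proof}

\pg{Proof of the criterion in Theorem C.}
For $\delta>0$ set $b^\delta(a)=b(a)-\delta|a|^2y$. For $w\in\Pi$, this adds $\delta$ to all the eigenvalues of $Q_w$.

If (i) holds, $b(K)$ lies in a closed half-space which does not contain $y$. Suppose that (ii) holds, with a bounded component $W$, and choose $e\in W$. The vectors $y'$ such that $\langle y',\cdot\rangle<0$ on $\overline W$ form an open neighborhood of $y$. Suppose that it contains some $b(a)$. Then, for small $\delta$, the map $b^\delta$ has three properties:
\begin{itemize}
\item its components are negative at $a$ for all $w\in\overline W$;
\item their second smallest eigenvalue is positive on $\dr W$;
\item this eigenvalue is negative at $e$.
\end{itemize}
These properties persist for a nearby generic map. For that map, the component of $e$ in $\{\nu\geq2\}\cap\Pi$ is contained in $W$, and the constant map $x=a$ contradicts Lemma \ref{lm:moebius}. So $y$ is outside the closure of $b(K)$.

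Conversely, suppose that $y$ is outside this closure and that (i) fails. Choose a closed convex cone $U\neq\R^3$, with $y$ in its interior, such that $U\cap b(K)=\{0\}$. If $a\neq0$ and $b^\delta(a)\in U$, then $b(a)$ is in the interior of $U$, which is impossible. So $b^\delta$ sends the unit sphere to the complement of $U$. This is an open condition, so there are generic maps $b_j\to b$ with $b_j^{-1}(U)=\{0\}$.

Apply Lemma \ref{lm:hole} to $b_j$. Since (i) fails and $\Pi_U$ is compact, the second alternative holds for large $j$, and gives convex sets $G_j\subset\Pi_U$. After extraction they converge to a compact convex set $G$. Each point of $\dr G$ is a limit of points of $\dr G_j$, so $\nu\leq1$ on $\dr G$. If $\nu\geq2$ at a point of $G$, the component of this point is contained in $G$, and (ii) holds.

Otherwise $\nu=1$ on all of $G$. The smallest eigenvalue of $Q_w$ is then negative and simple on $G$, and the same is true for $b_j$ on $G_j$ when $j$ is large. As $G_j$ is convex, a corresponding unit eigenvector can be chosen continuously on $G_j$. But $G_j$ contains a bounded component of the set $\{\nu\geq2\}\cap\Pi$ of $b_j$. This contradicts Lemma \ref{lm:moebius}, and the criterion is proved.

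The second assertion of Theorem C follows from Lemma \ref{lm:dichotomy}. It remains to construct the examples.

\pg{Polygons with a non-convex image.}
Let $n\geq6$ and $v_j=(\cos\psi_j,\sin\psi_j,h_j)$, where
$$(\psi_1,\dots,\psi_6)=\Big(0,0,\frac\pi3,\frac\pi3,\frac{2\pi}3,\frac{2\pi}3\Big)~,\qquad(h_1,\dots,h_6)=(0,1,1,0,0,1)~,$$
while $2\pi/3<\psi_7<\dots<\psi_n<\pi$ and $h_j=0$ for $j\geq7$. At $e=(0,0,1)$ we have $k=1$ and $r=n-3$. So $Q_e$ has signature $(m-2,0,2)$. Its kernel $K_0$ consists of the vectors
$$a=(-t_1,t_1,t_2,-t_2,-t_3,t_3,0,\dots,0)~,\qquad t_1+t_2+t_3=0~.$$
On $K_0$, formula (\ref{eq:b}) gives $b(a)=t_1^2u_1+t_2^2u_2+t_3^2u_3$, where $u_1,u_2,u_3$ are horizontal unit vectors with sum $0$. This vanishes only for $a=0$, so $b$ has no non-trivial zero on $K$. Moreover $b(K_0)$ contains $-u_1,-u_2,-u_3$, so $Q_w$ is indefinite on $K_0$ whenever $w$ is not vertical. It follows that $Q_w\geq0$ only on the ray of $e$. It also follows that $Q_w$ has signature $(m-1,1,0)$ on a small circle $C$ centered at $e$ in the plane $w_3=1$.

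Now decrease $\psi_2,\psi_4,\psi_6$ slightly. The map $b$ still has no non-trivial zero, and the signature on $C$ is unchanged. But now $k(e)=4$, so $\nu(e)\geq2$ by Theorem A. Hence (ii) holds for $y=-e$, and $-e\notin b(K)$.

For a small enough perturbation, any ray on which $Q_w\geq0$ passes through a point $w'$ inside $C$. Suppose that there is one. For a suitable small $\delta>0$, the form $Q_w+\delta w_3|\cdot|^2$ is non-degenerate on $C$, at $w'$ and at $e$, with respectively $1$, $0$ and at least $2$ negative eigenvalues. Consider its determinant on the projective line through $w'$ and $e$. Counting multiplicities, it has at least $1+2+1$ zeros inside $C$ and at least $m-2$ outside. This is impossible, as its degree is $m$.

So (i) holds for no $y$, and the convex hull of $b(K)$ is $\R^3$. Thus $b(K)$ is not convex, and by Lemma \ref{lm:dichotomy} its complement is a non-empty open convex cone. This finishes the proof of Theorem C. \qed

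\section{The area of spherical and hyperbolic polygons}

\pg{The Hessian of the area.}
We first recall the computation of \cite[Section 4]{Sch}. Let $\alpha(t)\in\R^n$ be a geodesic of the manifold of angles, starting at $p$ with velocity $a\in K$. Then $\alpha''(0)$ is orthogonal to $K$. Differentiating $\sum_i\alpha_i'v_i=0$ gives $\sum_i\alpha''_i(0)v_i=-b(a)$. The vector $u=u(p)$ is characterized by
\begin{equation}\label{eq:normal}
\sum_i\big(\epsilon-\langle u,v_i\rangle\big)v_i=0~,
\end{equation}
which says that $(\epsilon-\langle u,v_i\rangle)_i\in K$. By the Gauss--Bonnet formula $dA=\epsilon\sum_i d\alpha_i$, so
\begin{equation}\label{eq:hess}
\hess A(a,a)=\epsilon\sum_i\alpha_i''(0)=\sum_i\alpha''_i(0)\langle u,v_i\rangle=-Q_u(a)~.
\end{equation}
This proves the first assertion of Theorem D. With Theorem A, it gives the signature of the Hessian at every polygon.

\pg{Thin kites.}
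The scalar product is $x_1y_1+x_2y_2+\epsilon x_3y_3$. For small $h>0$, let
$$X_1=(h,-1,2)~,\quad X_2=(h,0,1)~,\quad X_3=(h,1,2)~,\quad X_4=(h,0,3)~.$$
Set $s_i=\sqrt{\epsilon\langle X_i,X_i\rangle}$ and $v_i=X_i/s_i$. The $X_i$ form a positively oriented square in the plane $x_1=h$, so the $v_i$ form a convex quadrilateral in $S^2$ or $H^2$. Since $X_1+X_3=X_2+X_4$, the vector $a=(s_1,-s_2,s_3,-s_4)$ spans $K$. By (\ref{eq:b}),
\begin{equation}\label{eq:kite}
Q_w(a)=-[w,X_1-X_2,X_3-X_2]=2w_1~.
\end{equation}

To treat all $n$ at once, give the vertices the weights $\gamma_1=n-3$ and $\gamma_2=\gamma_3=\gamma_4=1$, and let $u$ solve $\sum_i\gamma_i(\epsilon-\langle u,v_i\rangle)v_i=0$. Then $\gamma_i(\epsilon-\langle u,v_i\rangle)=\epsilon\sigma a_i$ for some $\sigma\in\R$. The relation $\sum_i a_iv_i=0$ gives
$$\sigma=\frac{\sum_i a_i}{\sum_i a_i^2/\gamma_i}~.$$
As $h\to0$, $(s_1,s_2,s_3,s_4)$ tends to $(\sqrt{4+\epsilon},1,\sqrt{4+\epsilon},3)$. So $\sigma$ tends to a number $\sigma_0$ which has the sign of $2\sqrt{4+\epsilon}-4$, that is, the sign of $\epsilon$. Since $3X_2-X_4=(2h,0,0)$,
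$$2h\,u_1=\langle u,3X_2-X_4\rangle=\epsilon\big(3s_2-s_4+\sigma(3s_2^2-s_4^2)\big)\longrightarrow-6\epsilon\sigma_0<0~.$$
Fix $h$ so small that $u_1<0$. For $n=4$ we have $u=u(p)$, and (\ref{eq:hess}) and (\ref{eq:kite}) give $\hess A(a,a)=-2u_1>0$.

For $n>4$, replace the edge $v_1v_2$ by a nearby strictly convex arc, and put $n-4$ new vertices on it. This gives a convex $n$-gon $p$. The vector $a$, extended by zeros, is still in $K$ and still satisfies (\ref{eq:kite}). When the new vertices tend to $v_1$, the solution $u(p)$ of (\ref{eq:normal}) tends to $u$. So $\hess A(a,a)>0$ when they are close enough to $v_1$. This proves Theorem D. \qed

\section{Infinitesimal rigidity of star-shaped surfaces}

\pg{Equivariant polyhedral surfaces.}
We treat both cases of Theorem E together. Let $V$ be $\R^3$ or $\R^3_1$, with its own vector product. Let $S$ be a closed connected oriented surface with a cell decomposition, and let $\rho:\pi_1S\to SO(V)$ be a morphism. A {\it polyhedral surface} is a $\rho$-equivariant continuous map $\phi:\tilde S\to V$ which sends each face homeomorphically onto a plane convex polygon, and its vertices to the corners of that polygon. It is {\it closed} if $V=\R^3$ and $\rho$ is trivial, and {\it Fuchsian} if $V=\R^3_1$ and $\rho$ takes values in $SO_0(2,1)$. It is {\it star-shaped} if the plane of no face contains $0$, and the radial projection of $\tilde S$ to the sphere of rays is an orientation-preserving local homeomorphism.

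An {\it isometric first-order deformation} is a continuous map $\dot\phi:\tilde S\to V$ which is given by a Killing field on each face, and such that for each $\gamma\in\pi_1S$ there is $\tau(\gamma)\in so(V)$ with
$$\dot\phi\circ\gamma=\rho(\gamma)\dot\phi+\tau(\gamma)(\phi\circ\gamma)~.$$
So the representation may vary, among the linear ones. The deformation is {\it trivial} if it is given by a single Killing field.

\pg{Proof of Theorem E.}
We use the summation over the edges of \cite[Sections 5 and 6]{Sch}, which is related to an argument of Pogorelov \cite{Pog}. Let $y_F$ be the rotation vector of the face $F$. Consider an oriented edge $e$ from $x$ to $x'$, with the face $F$ on its left and $F'$ on its right, and let $v=x'-x$. Then $y_F-y_{F'}=-a_ev$, where $a_e\in\R$ does not depend on the orientation of $e$. The deformation is trivial if and only if all the $a_e$ vanish. Set
$$W_e=a_e\big(\langle\dot v,x\rangle+\langle v,\dot x\rangle\big)~.$$
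Both $a_e$ and $W_e$ are invariant under $\pi_1S$. Since $\langle v,\dot v\rangle=0$, reversing $e$ changes the sign of $W_e$. So the sum of the $W_e$ over the oriented edges of $S$ is zero.

At a vertex $x$, let $v_1,\dots,v_n$ be the outgoing edge vectors in cyclic order. Let $K^x$ and $Q^x_w$ be the associated space and forms, defined by (\ref{eq:b}). The numbers $a_e$ of those edges satisfy (\ref{eq:y}), so they form a vector $a^x\in K^x$, and the sum of the corresponding $W_e$ is $Q^x_x(a^x)$. Thus the space $\mathcal F$ of deformations, modulo the trivial ones, embeds in $\bigoplus_xK^x$, and the form $\bigoplus_xQ^x_x$ vanishes identically on it. The sums are over the vertices of $S$.

Since the surface is star-shaped, $[x,v_i,v_{i+1}]>0$ and the $v_i$ turn once around $x$. So $r(x)=n$ and $k(x)=2$. The polar polygon of $(v_i)$ with respect to $x$ is the polar face of $x$. If its area is positive, the $v_i$ span $V$ by (\ref{eq:Omega}), and $Q^x_x$ is positive definite by Theorem A. In all cases, including that of coplanar $v_i$, Lemma \ref{lm:plane} shows that $Q^x_x$ is a restriction of a form of signature $(n-3,1,0)$. It is therefore positive definite on a subspace of codimension at most $1$. So $\bigoplus_xQ^x_x$ is positive definite on a subspace of codimension at most $N$. This subspace meets $\mathcal F$ only at $0$, and $\dim\mathcal F\leq N$.

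At a strictly convex vertex $x$, one of the sequences $(v_i)$, $(-v_i)$ is a convex polygon whose cone has $x$ in its interior, and (\ref{eq:Omega}) gives $\Omega(x)>0$. So $N=0$ for convex surfaces. Take such a surface, with space-like faces if $V=\R^3_1$, and subdivide $j$ of its faces by adding one interior vertex to each. The polar faces of the old vertices only acquire repeated points, and those of the new vertices are reduced to a point. So $N=j$. Moving each new vertex orthogonally to its face gives $j$ isometric first-order deformations, which are independent modulo the trivial ones. Hence the bound is attained for every $N$. \qed

\end{document}
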